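\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\epsilon\varepsilon
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sch}{{\rm Sch}}

\title[The optimal Sobolev estimate for radial $L^p$-multipliers]{The optimal Sobolev estimate for radial $L^p$-multipliers on semi-simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a non-compact semi-simple Lie group in the Harish-Chandra class, $K$ a maximal compact subgroup and $\Omega$ minus the Casimir operator. We show that the Fourier multiplier with bi-$K$-invariant symbol $m$ satisfies
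\[
\Vert T_m: L^p(\widehat{G}) \rightarrow L^p(\widehat{G}) \Vert_{cb} \leq C \Vert \Omega^s m \Vert_{L^q(G)}
\]
whenever $p,q\in(1,\infty)$ and
\[
\Big|\frac1p-\frac12\Big|\leq\frac2q, \qquad 2s>\dim(G/K)\max\Big(\frac1q,\Big|\frac1p-\frac12\Big|\Big).
\]
This doubles the range in a theorem of Caspers. The second condition is necessary for each $G$, and the first is the weakest one that suffices for all $G$. In real rank one the first condition can be dropped. For $\SL(3,\RR)$ it can be replaced by $|\frac1p-\frac12|<\frac14+\frac1q$, which is sharp except possibly for the case of equality.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a semi-simple Lie group with left regular representation $\lambda$, and let $L^p(\widehat G)$ be the non-commutative $L^p$-space of its group von Neumann algebra. Boundedness of the Fourier multiplier $T_m:\lambda(f)\mapsto\lambda(mf)$ on $L^p(\widehat G)$ depends on the smoothness of $m$, as it does on $\RR^n$. In higher rank it also depends on the decay of $m$ at infinity. This was discovered by Lafforgue and de la Salle \cite{LS} and quantified further in \cite{PRS}. The H\"ormander--Mikhlin theorems of \cite{PRS}, \cite{CGPT} give sufficient conditions, but they require decay at or near the threshold of integrability.

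For radial, that is bi-$K$-invariant, symbols, Caspers \cite{Caspers} measured smoothness and decay together through the estimate
\begin{equation}\label{Eqn=S}
\Vert T_m: L^p(\widehat{G}) \rightarrow L^p(\widehat{G}) \Vert \leq C_{G,p,q,s} \Vert \Omega^s m \Vert_{L^q(G)}.
\end{equation}
Here $\Omega$ is minus the Casimir operator, and a larger $q$ allows slower decay. Put $d=\dim(G/K)$. The main theorem of \cite{Caspers}, in which $q$ is written as $2S_G/s$, gives \eqref{Eqn=S} for radial $m\in L^2(G)\cap L^\infty(G)$ when $q\geq2$, $d/q<2s<2d/q$ and $|\frac1p-\frac12|<\frac1q$.

In this paper we find the exact range in which \eqref{Eqn=S} holds on all semi-simple groups. Throughout, $G$ is non-compact, semi-simple and in the Harish-Chandra class. When we say that \eqref{Eqn=S} \emph{holds}, we mean that it holds with the completely bounded norm, for all radial $m$ in the $L^q$-domain of $\Omega^s$. When we say that it \emph{fails}, we mean that it fails already for the operator norm and radial $m\in C_c^\infty(G)$.

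\begin{theorem}\label{Thm=Main}
Let $p,q\in(1,\infty)$ and $s>0$. Then \eqref{Eqn=S} holds if
\begin{equation}\label{Eqn=Reg}
2s>d\max\Big(\frac1q,\Big|\frac1p-\frac12\Big|\Big)
\end{equation}
and
\begin{equation}\label{Eqn=Dec}
\Big|\frac1p-\frac12\Big|\leq\frac2q.
\end{equation}
For every $G$, the estimate fails if \eqref{Eqn=Reg} is violated. If \eqref{Eqn=Dec} is violated, then for all large $n$ the estimate fails on $\SL(n,\RR)$ for every $s$.
\end{theorem}

An individual group may allow more than \eqref{Eqn=Dec}. We determine its range in two cases.

\begin{theorem}\label{Thm=Groups}
Let $p,q\in(1,\infty)$ and $s>0$.
\begin{enumerate}
\item If $G$ has real rank one, then \eqref{Eqn=S} holds if and only if \eqref{Eqn=Reg} does.
\item Let $G=\SL(3,\RR)$ and assume \eqref{Eqn=Reg}. Then \eqref{Eqn=S} holds if $|\frac1p-\frac12|<\frac14+\frac1q$ and fails if $|\frac1p-\frac12|>\frac14+\frac1q$.
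\end{enumerate}
\end{theorem}

To get a multiplier for all $p$ at once, \cite{Caspers} needs $q=2$. Theorem \ref{Thm=Main} allows $q=4$, and no larger exponent works on any $\SL(n,\RR)$ with $n\geq3$. Two questions are not settled here: the case of equality in Theorem \ref{Thm=Groups}(2), and the exact range for the other individual groups of higher rank. For $\SL(n,\RR)$ the latter is tied to the Bochner--Riesz problem in $\RR^{n-1}$, see Remark \ref{Rmk=BR}.

Let us describe the proofs and what they owe to earlier work. The constant $2$ in \eqref{Eqn=Dec} comes from an estimate at $p=\infty$. It is a smooth form of the classical splitting of a Schur multiplier into a row part and a column part (see \cite{DD}), with weights taken from Herz's majorization principle \cite{Herz70}. To reach equality in \eqref{Eqn=Dec} we prove a power saving at $p=4$ by means of Vapnik--Chervonenkis theory. A similar saving is familiar in discrepancy theory \cite{MWW}. In rank one, slowly decaying radial multipliers are known from weak amenability \cite{DCH}, \cite{CH}. What is new in that case is the exact range. Our use of thin triangles there is in the spirit of \cite{Ozawa}.

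For $\SL(3,\RR)$ the closest work is that of Lai and Liu \cite{LaiLiu}.\footnote{This preprint is also listed under a title announcing completely contractive approximation for $\SL_3$ lattices. We have seen only the version cited; another version may overlap with the case $\Lambda=1$ of Theorem \ref{Thm=SL3}. We make no claim about approximation properties.} They show that this group has the approximation property by Schur multipliers on the Schatten class $S^p$ exactly for $\frac43\leq p\leq4$. On non-amenable groups Schur bounds do not in general transfer to Fourier bounds \cite{GPPW}, and we also need the sharp dependence on smoothness. Our proof is different from theirs. It rests on the reduction of a triangle to an equilateral one with three legs, which goes back to the work on property (RD) in \cite{RRS} and \cite{Lafforgue}.

\vspace{0.3cm}

\noindent{\bf Structure of the paper.} Section \ref{Sect=Prelim} fixes notation. Section \ref{Sect=Kernel} uses the heat kernel to reduce \eqref{Eqn=S} to estimates at a single scale. Sections \ref{Sect=Infty} and \ref{Sect=Four} prove these for $p=\infty$ and $p=4$. Section \ref{Sect=Interpolation} deduces the positive statements by interpolation. Section \ref{Sect=Examples} contains the counterexamples and an application to slowly decaying symbols.

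\section{Preliminaries}\label{Sect=Prelim}

We use $\lesssim$, $\approx$ and $O(1)$ in the usual way. Constants may depend on $G$, on the exponents, and on the constants in the hypotheses of the statement at hand. For semi-simple groups and spherical functions we refer to \cite{GV}.

\subsection{The symmetric space}
Let $G=NAK$ be an Iwasawa decomposition, $\fraka$ the Lie algebra of $A$ with the Killing norm, $M$ the centralizer of $A$ in $K$, and $\rho$ the half-sum of the positive roots counted with multiplicity. Let $X=G/K$. We identify functions on $X$ with right $K$-invariant functions on $G$. The Cartan projection $\mu(g)\in\overline{\fraka^+}$ is defined by $g\in Ke^{\mu(g)}K$. It satisfies $\Vert\mu(g_1gg_2)-\mu(g)\Vert\leq\Vert\mu(g_1)\Vert+\Vert\mu(g_2)\Vert$. Set
\[
\ell(g)=\rho(\mu(g)),\qquad \ell(x,y)=\ell(x^{-1}y),\qquad B(x,r)=\{y\mid\ell(x,y)\leq r\},
\]
and $b(ne^Hk)=\rho(H)$. By Kostant's convexity theorem,
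\[
\ell(x,y)=\max_{k\in K}\big(b(ky)-b(kx)\big).
\]
So $\ell$ is an invariant metric on $X$. It is equivalent to the Riemannian metric and additive along Riemannian geodesics. Its balls are convex, because $-b$ is a positive multiple of a Busemann function.

\subsection{Haar measure}
We write $|E|$ for the Haar measure of $E$. For $H\in\overline{\fraka^+}$ and fixed $C>0$,
\begin{equation}\label{Eqn=Shell}
|\{g\mid\Vert\mu(g)-H\Vert\leq C\}|\approx e^{2\rho(H)}.
\end{equation}
Convolution of radial functions is commutative. The Harish-Chandra function $\Xi$ satisfies $\Xi(g^{-1})=\Xi(g)$ and
\begin{equation}\label{Eqn=Xi}
\int_Ke^{b(xkg)}dk=e^{b(x)}\Xi(g),\qquad e^{-\ell}\leq\Xi\lesssim(1+\ell)^Ce^{-\ell}.
\end{equation}
Hence $\Xi\in L^r(G)$ for $r>2$. For radial $u$ we have $u\ast\Xi=(\int u\Xi)\,\Xi$. Together with $1_{B(e,r_2)}\leq e^{r_2}\Xi$ this gives
\begin{equation}\label{Eqn=Vol}
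|B(x,r_1)\cap B(y,r_2)|\lesssim(1+r_1+r_2)^Ce^{r_1+r_2-\ell(x,y)}.
\end{equation}

\subsection{Casimir operator}
On $X$ the operator $\Omega$ is minus the Laplace--Beltrami operator, and $\Omega\geq\Vert\rho\Vert^2$ on $L^2(X)$. The semigroup $e^{-t\Omega}h=h\ast k_t$ is contractive on every $L^q(X)$. By interpolation it decays exponentially for $1<q<\infty$. So
\begin{equation}\label{Eqn=Gamma}
\Omega^{-s}h=\Gamma(s)^{-1}\int_0^\infty t^{s-1}\,h\ast k_t\,dt
\end{equation}
is bounded on $L^q(X)$, and its range is the $L^q$-domain of $\Omega^s$. For an integer $k>s$ we have the moment inequality
\begin{equation}\label{Eqn=Moment}
\Vert\Omega^s\phi\Vert_q\lesssim\Vert\phi\Vert_q^{1-s/k}\Vert\Omega^k\phi\Vert_q^{s/k}.
\end{equation}

\subsection{Fourier multipliers and invariant kernels}
Let $\Vert m\Vert_{M_p}$ be the completely bounded norm of $T_m$ on $L^p(\widehat G)$. The adjoint of $T_m$ is $T_{\overline m}$, so \eqref{Eqn=S} is unchanged when $p$ is replaced by its conjugate $p'$.

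Let $\mathcal Z$ be $G$ or $G\times G$, with $G$ acting by (diagonal) left translation. The commutant of $G$ on $L^2(\mathcal Z)$ is isomorphic to $L^\infty(\widehat G)$, respectively $L^\infty(\widehat G)\otimes B(L^2(G))$. We write $\Vert\cdot\Vert_p$ for the norms given by its natural trace. An invariant kernel $A$ on $\mathcal Z\times\mathcal Z$ that is bounded and compactly supported modulo $G$ belongs to this algebra, and
\[
\Vert A\Vert_2^2=\int_{G\backslash(\mathcal Z\times\mathcal Z)}|A|^2.
\]
We identify $a=\lambda(f)$ with the kernel $a(x,y)=f(x^{-1}y)$. We also write $m(x,y)=m(x^{-1}y)$, so that $T_m$ multiplies kernels by $m(x,y)$. Schatten norms are denoted by $\Vert\cdot\Vert_{S^p}$. In all upper bounds $f$ may be matrix-valued, with $|\cdot|$ the Hilbert--Schmidt norm. No constant depends on the size of the matrices, and this gives complete boundedness.

\subsection{Schur multipliers}
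For a scalar kernel $k$ on $E\times F$, let $\Vert k\Vert_\Sch$ be the infimum of $\sup_x\Vert\xi_x\Vert\sup_y\Vert\eta_y\Vert$ over all measurable factorizations $k(x,y)=\langle\xi_x,\eta_y\rangle$ in a separable Hilbert space. This norm is submultiplicative. Pointwise multiplication by $k$ increases operator norms by at most the factor $\Vert k\Vert_\Sch$. In particular $\Vert m\Vert_{M_\infty}\leq\Vert m\Vert_\Sch$. We use three elementary bounds, as well as their transposes.
\begin{enumerate}
\item[(S1)] If $E\subseteq X$ and each $k(\cdot,y)$ is the restriction of some $\phi_y\in C_c^\infty(X)$, then $\Vert k\Vert_\Sch\lesssim\sup_y\Vert\Omega^d\phi_y\Vert_2$.
\item[(S2)] Let $E$ be a fixed compact manifold with corners, of dimension $\nu$, and let $\Lambda\geq1$. If the derivatives of $k(\cdot,y)$ of order $i\leq\nu$ are $O(\Lambda^i)$, then $\Vert k\Vert_\Sch\lesssim\Lambda^{\nu/2}$.
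\item[(S3)] Let $(E_i)$ and $(F_j)$ be countable partitions of $E$ and $F$. Suppose that each piece occurs in at most $D$ blocks $E_i\times F_j$ on which $k$ is not zero. Then $\Vert k\Vert_\Sch\leq D\sup_{i,j}\Vert k|_{E_i\times F_j}\Vert_\Sch$.
\end{enumerate}
For (S1) and (S2), pair $k(\cdot,y)$ with evaluation at $x$ in a Sobolev space. In (S2) take the squared norm $\sum_{i\leq\nu}\Lambda^{-2i}\Vert\nabla^i\phi\Vert_2^2$, for which evaluations have norm $O(\Lambda^{\nu/2})$. For (S3), take the direct sum of the factorizations of the blocks.

\subsection{Atoms}
A \emph{derivative of order $i$} on $G$ is a product of $i$ generators of left or right translations, taken from a fixed basis of the Lie algebra.

\begin{definition}
Let $H\in\fraka$ and $\Lambda\geq1$. An \emph{$(H,\Lambda)$-atom} is a smooth function on $G$ that is supported where $\mu(g)=H+O(1)$, and whose derivatives of each order $i\geq0$ are bounded by $C_i\Lambda^i$. A \emph{bump at $H$} is a radial $(H,1)$-atom with values in $[0,1]$.
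\end{definition}

For every $C$ there is a bump at $H$ that equals $1$ where $\Vert\mu(g)-H\Vert\leq C$, with constants independent of $H$. To obtain it, convolve a radial indicator function on both sides with a fixed smooth radial probability density of compact support. We call a bump \emph{wide enough} if $C$ is a sufficiently large constant. In the same way we obtain a partition of unity $(\chi_H)$ by bumps, with $H$ running through a separated subset of $\overline{\fraka^+}$.

When an $(H,\Lambda)$-atom $m$ is under discussion, we may assume that $H\in\overline{\fraka^+}$, and we put $R=\rho(H)$. We then write $\lessapprox$ for an inequality that holds up to a factor $C(1+R)^C$.

\section{Kernel estimates}\label{Sect=Kernel}

As $X$ has bounded geometry, the heat kernel and its covariant derivatives satisfy Gaussian bounds for small time \cite{CLY}. Moreover $k_t(g^{-1})=k_t(g)$. So if $\partial$ is a product of $i$ left derivatives, or of $i$ right derivatives, then
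\begin{equation}\label{Eqn=Heat}
|\partial k_t|\lesssim t^{-i/2}w_t,\qquad w_t=t^{-d/2}e^{-c\ell^2/t},\qquad 0<t\leq1.
\end{equation}

\begin{definition}
Let $2\leq p\leq\infty$, $1\leq q\leq\infty$ and $\sigma\geq0$. Put $\theta=\frac12-\frac1p$ and $\kappa=\frac1q$. The triple $(\theta,\kappa,\sigma)$ is \emph{admissible} if for all radial $h\in L^q(G)$,
\[
\Vert h\ast k_t\Vert_{M_p}\lesssim t^{-\sigma/2}\Vert h\Vert_q,\qquad 0<t\leq1.
\]
\end{definition}

\begin{lemma}\label{Lem=Admissible}
The admissible triples form a convex set, which is stable under increasing $\sigma$ and contains $(0,\kappa,d\kappa)$ for $0\leq\kappa\leq1$. If $(\theta,\kappa,\sigma)$ is admissible, $1<q<\infty$ and $2s>\sigma$, then \eqref{Eqn=S} holds.
\end{lemma}
\begin{proof}
Convexity follows from complex interpolation of the bilinear map $(h,a)\mapsto T_{h\ast k_t}a$. For $p=2$ we have $\Vert h\ast k_t\Vert_\infty\leq\Vert k_t\Vert_{q'}\Vert h\Vert_q\lesssim t^{-d/2q}\Vert h\Vert_q$.

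For the last claim put $h=\Omega^sm$ and use \eqref{Eqn=Gamma}. The integral over $t\leq1$ converges in the multiplier norm because $2s>\sigma$. For $t>1$ we have $\Vert h\ast k_t\Vert_{M_p}\lesssim\Vert h\ast k_{t-1}\Vert_q\lesssim e^{-ct}\Vert h\Vert_q$.
\end{proof}

\begin{lemma}\label{Lem=Atoms}
Suppose that all radial $(H,\Lambda)$-atoms satisfy $\Vert m\Vert_{M_p}\lessapprox\Lambda^\sigma e^{\gamma R}$, where $\gamma\geq0$. Then $(\theta,\kappa,\sigma+d\kappa)$ is admissible for $\gamma/2<\kappa\leq1$.
\end{lemma}
\begin{proof}
Write $h\ast k_t=k_{t/2}\ast h\ast k_{t/2}$. Left derivatives fall on the first factor and right derivatives on the last. By \eqref{Eqn=Heat} and commutativity, a derivative $\partial$ of order $i$ satisfies
\[
|\partial(h\ast k_t)|\lesssim t^{-i/2}|h|\ast W,\qquad W=w_t\ast w_t.
\]
We have $\Vert W\Vert_1\lesssim1$ and $W\lesssim t^{-d/2}e^{-3\ell}$. H\"older's inequality and the radiality of $h$ give
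\[
(|h|\ast W)(x)^q\lesssim t^{-d/2}\int_G|h(y)|^q\int_Ke^{-3\ell(y,kx)}dk\,dy.
\]
The inner integral is comparable to the mean of the integrable function $e^{-3\ell(y,\cdot)}$ over $KB(x,1)$. By \eqref{Eqn=Shell} it is $O(e^{-2\ell(x)})$. Therefore $\chi_H\cdot(h\ast k_t)$ is $t^{-d\kappa/2}e^{-2\kappa\rho(H)}\Vert h\Vert_q$ times a radial $(H,t^{-1/2})$-atom. The resulting bounds are summable over $H$, since $2\kappa>\gamma$.
\end{proof}

\section{$L^\infty$-estimates for radial multipliers}\label{Sect=Infty}

\subsection{General groups}

\begin{theorem}\label{Thm=Infty}
For radial functions $u$ and $v$,
\[
\Vert u\ast v\Vert_\Sch\leq\Big(\int_G|u|^2\Xi\Big)^{1/2}\Big(\int_G|v|^2e^{\ell}\Big)^{1/2}.
\]
Consequently $(\frac12,\kappa,d\max(\frac12,\kappa))$ is admissible for $\frac14<\kappa\leq1$.
\end{theorem}
\begin{proof}
Let $m=u\ast v$ and let $I$ be the right-hand side. Put $\delta(x,y)=\frac12(b(y)-b(x))$. Then
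\[
m(x,y)e^{\delta(x,y)}=\int_G\big[u(x,z)e^{\delta(x,z)}\big]\big[v(z,y)e^{\delta(z,y)}\big]dz.
\]
By \eqref{Eqn=Xi} the first bracket has squared $L^2(dz)$-norm $\int|u|^2\Xi$. Since $2|\delta|\leq\ell$, the second has squared norm at most $\int|v|^2e^\ell$. So $\Vert me^\delta\Vert_\Sch\leq I$. We also have $m=v\ast u$, and hence
\[
m(x,y)e^{-\delta(x,y)}=\int_G\big[v(x,z)e^{\delta(z,x)}\big]\big[u(z,y)e^{\delta(y,z)}\big]dz.
\]
This gives $\Vert me^{-\delta}\Vert_\Sch\leq I$ in the same way. Thus $\Vert m\cosh\delta\Vert_\Sch\leq I$. The function $1/\cosh$ is the Fourier transform of a probability measure on $\RR$, so $\Vert1/\cosh\delta\Vert_\Sch\leq1$. This proves the inequality.

If $2\leq q<4$, then $\Xi\in L^{(q/2)'}$, so $\int|h|^2\Xi\lesssim\Vert h\Vert_q^2$. By \eqref{Eqn=Heat}, $\int k_t^2e^\ell\lesssim t^{-d/2}$. Hence $\Vert h\ast k_t\Vert_\Sch\lesssim t^{-d/4}\Vert h\Vert_q$. If $q<2$, combine the case $q=2$ with Young's inequality $\Vert h\ast k_{t/2}\Vert_2\lesssim t^{-\frac d2(\kappa-\frac12)}\Vert h\Vert_q$.
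\end{proof}

\subsection{Atoms on a product of balls}
In this subsection $G$ has real rank one or equals $\SL(3,\RR)$. In the latter case $\mu(g)$ lists the logarithms of the singular values of $g$, and $\ell(g)=\log(\Vert g\Vert\Vert g^{-1}\Vert)$.

\begin{lemma}\label{Lem=Between}
Let $g=g_1g_2=ke^{\mu(g)}k'$ with $k,k'\in K$, and suppose that $\ell(g_1)+\ell(g_2)\leq\ell(g)+O(1)$. Then $g_1=ke^{\mu(g_1)}c$ with $c$ in a fixed compact subset of $G$.
\end{lemma}
\begin{proof}
In rank one $X$ is Gromov hyperbolic. The hypothesis then puts $g_1K$ at bounded distance from the geodesic between $K$ and $gK$, and the claim follows.

For $\SL(3,\RR)$ we may assume that $g={\rm diag}(d_1,d_2,d_3)$ with $d_1\geq d_2\geq d_3>0$. The hypothesis gives $\Vert g_1\Vert\Vert g_2\Vert\lesssim d_1$ and $\Vert g_1^{-1}\Vert\Vert g_2^{-1}\Vert\lesssim d_3^{-1}$. Let $s_1\geq s_2\geq s_3$ be the singular values of $g_1$. The first row of $g_1$ has norm at most $s_1$. The third row of $g_1=gg_2^{-1}$ is $O(s_3)$. The first column of $g_1^{-1}=g_2g^{-1}$ is $O(s_1^{-1})$, and its third column has norm at most $s_3^{-1}$. Up to sign, the second row of $g_1$ is the cross product of these two columns, so it is $O(s_2)$. Hence $e^{-\mu(g_1)}g_1$ is bounded and has determinant one.
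\end{proof}

\begin{lemma}\label{Lem=Block}
Let $m$ be an $(H,\Lambda)$-atom, and assume that $m$ is radial or that $\Lambda=1$. If $r_1,r_2\geq0$ and $r_1+r_2\leq R+O(1)$, then for every $z\in G$,
\[
\Vert m|_{B(z,r_1)\times B(z,r_2)}\Vert_\Sch\lessapprox\Lambda^{d/2}.
\]
\end{lemma}
\begin{proof}
Suppose that $\ell(g_1)+\ell(g_2)\leq R+O(1)$. We claim that the derivatives of order $i$ of $w\mapsto m(g_1wg_2)$ at $w=e$ are $O(\Lambda^i)$. They vanish unless $g=g_1g_2$ lies in the support of $m$. In that case Lemma \ref{Lem=Between} gives
\[
g_1=ke^{V_1}c,\qquad g_2=c^{-1}e^{V_2}k',\qquad V_1=\mu(g_1),\quad V_2=\mu(g)-V_1.
\]
We have $\ell(e^{V_2})\leq\ell(g_2)+O(1)\leq\rho(V_2)+O(1)$. Now $\ell(e^{V_2})$ is half the sum of $|\alpha(V_2)|$ over the positive roots, with multiplicity. So $\alpha(V_2)\geq-O(1)$ for every positive root $\alpha$.

For $w$ near $e$, write $cwc^{-1}=w_-w_+$ smoothly, with $w_-$ in the opposite group $\overline N$ and $w_+\in MAN$. Then
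\[
g_1wg_2=\big(ke^{V_1}w_-e^{-V_1}k^{-1}\big)\,g\,\big(k'^{-1}e^{-V_2}w_+e^{V_2}k'\big).
\]
The maps ${\rm Ad}(e^{V_1})$ and ${\rm Ad}(e^{-V_2})$ are uniformly bounded on the Lie algebras of $\overline N$ and $MAN$ respectively. The claim follows from the chain rule.

Now take $z=e$. Split $B(e,r_1)$ into $\lessapprox1$ sets, on each of which $\mu$ lies in a unit cube $Q\subseteq\fraka$. If $m$ is radial, parametrize such a set by $x=ke^VK$ with $(kM,V)\in K/M\times Q$. This manifold has dimension $d$. By the claim, the derivatives of order $i$ of $m(e^{-V}k^{-1}y)$ in $(k,V)$ are $O(\Lambda^i)$, uniformly in $y\in B(e,r_2)$. So (S2) applies. If $\Lambda=1$, use $x=ke^Vk'$ with $(k,V,k')\in K\times Q\times K$, and apply the claim also to the left derivatives of $m$.
\end{proof}

\begin{theorem}\label{Thm=RankOne}
If $G$ has real rank one, every radial $(H,\Lambda)$-atom satisfies $\Vert m\Vert_\Sch\lessapprox\Lambda^{d/2}$.
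\end{theorem}
\begin{proof}
Let $X_i=\{x\in X\mid i\leq\ell(x)<i+1\}$. The block $X_i\times X_j$ vanishes unless $|i-j|\leq R+O(1)$ and $R\leq i+j+O(1)$. By (S3) it suffices to treat one such block.

Choose $0\leq r\leq\min(i,j)$ with $r=\frac12(i+j-R)+O(1)$. Let $\pi(x)$ be the point with $\ell(\pi(x))=r$ on the geodesic from the origin to $x$. If $m(x,y)\neq0$, then $r$ is the Gromov product of $x$ and $y$ up to $O(1)$. So $\ell(\pi(x),\pi(y))=O(1)$.

Fix a maximal $1$-separated subset of $X$. Partition $X_i$ and $X_j$ according to a point $z$ of this subset nearest to $\pi(x)$. Each piece occurs in $O(1)$ non-zero blocks. Each of these blocks lies in a set
\[
B(z,i-r+O(1))\times B(z,j-r+O(1)).
\]
The two radii add up to $R+O(1)$, so Lemma \ref{Lem=Block} and (S3) finish the proof.
\end{proof}

\section{$L^4$-estimates for radial multipliers}\label{Sect=Four}

We start from the identity $\Vert A\Vert_4^4=\Vert AA^\ast\Vert_2^2$. The next lemma bounds a part of its right-hand side by a Schatten norm.

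\begin{lemma}\label{Lem=Centre}
Let $A$ be an invariant kernel on $\mathcal Z\times\mathcal Z$, let $\mathcal P\subseteq\mathcal Z\times\mathcal Z$ be invariant and let $E,F\subseteq\mathcal Z$. Suppose that each $(\zeta,\zeta')\in\mathcal P$ has a \emph{centre} $w\in G$, in the following sense. For all $g\in B(w,1)$ we have $\zeta,\zeta'\in gE$, and $gF$ contains every $\eta$ for which both $A(\zeta,\eta)$ and $A(\zeta',\eta)$ are non-zero. Then
\[
\Vert1_{\mathcal P}\cdot AA^\ast\Vert_2^2\lesssim\Vert1_EA1_F\Vert_{S^4}^4.
\]
\end{lemma}
\begin{proof}
Let $D=1_EA1_FA^\ast1_E$. Then $D(g^{-1}\zeta,g^{-1}\zeta')=AA^\ast(\zeta,\zeta')$ for $g\in B(w,1)$. So on $\mathcal P$,
\[
|AA^\ast(\zeta,\zeta')|^2\lesssim\int_G|D(g^{-1}\zeta,g^{-1}\zeta')|^2dg.
\]
Integrating over $G\backslash\mathcal P$ gives the bound $\Vert D\Vert_{S^2}^2$.
\end{proof}

\subsection{A power saving for general groups}

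\begin{lemma}\label{Lem=VC}
There are $\epsilon\in(0,1)$ and $C$, depending only on $G$, with the following property. Let $m$ be a radial $(H,\Lambda)$-atom. Let $E\subseteq X$ be a set whose $2$-neighbourhood $E^+$ has measure at most $\mathcal N$, where $\mathcal N\geq1$. Then
\[
\Vert m|_{E\times X}\Vert_\Sch^2\lesssim\Lambda^C\mathcal N^{1-\epsilon}.
\]
\end{lemma}
\begin{proof}
For a simple root $\alpha$, let $\phi_\alpha(g)$ be $\alpha(\mu(g)-H)$ truncated to $[-C_1,C_1]$. Choose the constant $C_1$ so that $|\phi_\alpha|\leq C_1-1$ on the support of $m$. Then
\[
|m(g)-m(g')|\lesssim\Lambda\sum_\alpha|\phi_\alpha(g)-\phi_\alpha(g')|.
\]
The images of $G$, $K$ and $\exp(\overline{\fraka^+})$ under ${\rm Ad}$ are semi-algebraic. By the Tarski--Seidenberg theorem, $e^{\alpha(\mu(g))}$ is a semi-algebraic function of ${\rm Ad}(g)$. A semi-algebraic family of sets has finite VC dimension \cite[Chapter 5]{Dries}. Composition with a monotone function preserves VC-subgraph classes \cite[Lemma 2.6.18]{VW}. So $\{\phi_\alpha(\cdot,y)\mid y\in X\}$ is a VC-subgraph class, with index bounded independently of $H$.

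A uniformly bounded class of this kind is covered by $O(\eta^{-D})$ balls of radius $\eta\leq1$ in $L^2$ of any probability measure, where the constants depend only on the index and the bound \cite[Theorem 2.6.7]{VW}. Apply this to normalized measure on $E^+$ and to all $\alpha$. After increasing $D$, we get a measurable map $y\mapsto y'$ that takes $O(\eta^{-D})$ values and satisfies
\[
\Vert m(\cdot,y)-m(\cdot,y')\Vert_{L^2(E^+)}\lesssim\Lambda\eta\,\mathcal N^{1/2}.
\]

The bounded kernel $m(x,y')$ has $O(\eta^{-D})$ distinct columns, so its squared Schur norm is $O(\eta^{-D})$. Let $\chi$ be a smooth function on $X$ with bounded derivatives, equal to $1$ on $E$ and supported in $E^+$. Put $\psi_y=\chi\cdot(m(\cdot,y)-m(\cdot,y'))$. Then
\[
\Vert\Omega^d\psi_y\Vert_2^2\leq\Vert\psi_y\Vert_2\Vert\Omega^{2d}\psi_y\Vert_2\lesssim\Lambda^{4d+1}\eta\,\mathcal N.
\]
By (S1) we get $\Vert m|_{E\times X}\Vert_\Sch^2\lesssim\Lambda^{4d+1}\eta\,\mathcal N+\eta^{-D}$. Take $\eta=\mathcal N^{-1/(D+1)}$.
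\end{proof}

\begin{theorem}\label{Thm=Saving}
For every $G$ there are $\gamma<\frac14$ and $C$ such that radial $(H,\Lambda)$-atoms satisfy $\Vert m\Vert_{M_4}\lessapprox\Lambda^Ce^{\gamma R}$.
\end{theorem}
\begin{proof}
Let $P_i(a,a')$ be the restriction of the kernel $T_m(a)T_m(a')^\ast$ to the pairs with $i\leq\ell(x,x')<i+1$. Then
\[
\Vert T_ma\Vert_4^4=\sum_{0\leq i\leq2R+O(1)}\Vert P_i(a,a)\Vert_2^2.
\]
We estimate each term in two ways.

\vspace{0.2cm}
\noindent{\it Step 1: a bound for large $i$.} Let $F=B(e,R+O(1))$ contain the support of $m$. If $\ell(x)\geq i$, then by \eqref{Eqn=Vol} the support of $m(x,\cdot)$ meets the $2$-neighbourhood of $F$ in a set of measure $\lessapprox e^{2R-i}$. By (S1) and a smooth cut-off, the restriction of $m$ to $\{\ell\geq i\}\times F$ has squared Schur norm $\lessapprox\Lambda^Ce^{2R-i}$.

The column $P_i(a,a')(\cdot,e)$ is obtained by applying $T_m(a)$ to the function $T_m(a')(e,\cdot)^\ast$, which is supported in $F$, and restricting the result to a subset of $\{\ell\geq i\}$. Therefore
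\[
\Vert P_i(a,a')\Vert_2^2\lessapprox\Lambda^Ce^{2R-i}\Vert a\Vert_\infty^2\Vert a'\Vert_2^2.
\]
Since $P_i(a,a')^\ast=P_i(a',a)$, the same holds with the two norms exchanged. Bilinear interpolation gives
\begin{equation}\label{Eqn=Far}
\Vert P_i(a,a)\Vert_2^2\lessapprox\Lambda^Ce^{2R-i}\Vert a\Vert_4^4.
\end{equation}

\noindent{\it Step 2: a bound for small $i$.} Balls are convex. So the midpoint of $x$ and $x'$ is a centre in the sense of Lemma \ref{Lem=Centre}, with $E=B(e,\frac i2+O(1))$ and $F=B(e,R+O(1))$. Split $F$ into the shells $F_r=\{r\leq\ell<r+1\}$ with $r\leq R+O(1)$, and put $A_r(a)=1_ET_m(a)1_{F_r}$. Then
\[
\Vert P_i(a,a)\Vert_2^2\lessapprox\max_r\Vert A_r(a)\Vert_{S^4}^4.
\]
For $a'=\lambda(f)$ we get from \eqref{Eqn=Vol} that
\[
\Vert A_r(a')\Vert_{S^2}^2=\int_G|m(g)f(g)|^2\,|\{x\in E\mid xg\in F_r\}|\,dg\lessapprox e^{i/2+r-R}\Vert a'\Vert_2^2.
\]
For $y\in F_r$ the column $A_r(a')(\cdot,y)$ is supported in $E_y=E\cap B(y,R+O(1))$. By \eqref{Eqn=Vol} the $2$-neighbourhood of $E_y$ has measure $\lessapprox\mathcal N:=e^{i/2+R-r}$. Note that $\mathcal N\gtrsim e^{i/2}$. Lemma \ref{Lem=VC} gives $\Vert1_{E_y}A_r(a)\Vert^2\lessapprox\Lambda^C\mathcal N^{1-\epsilon}\Vert a\Vert_\infty^2$. Applying $A_r(a)^\ast$ to each column of $A_r(a')$, we find
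\[
\Vert A_r(a)^\ast A_r(a')\Vert_{S^2}^2\lessapprox\Lambda^Ce^i\mathcal N^{-\epsilon}\Vert a\Vert_\infty^2\Vert a'\Vert_2^2.
\]
Taking adjoints and interpolating as in Step 1, we obtain
\begin{equation}\label{Eqn=Near}
\Vert P_i(a,a)\Vert_2^2\lessapprox\Lambda^Ce^{(1-\epsilon/2)i}\Vert a\Vert_4^4.
\end{equation}

Finally, $\min(2R-i,(1-\frac\epsilon2)i)\leq(1-\frac\epsilon4)R$ for all $i$. So \eqref{Eqn=Far} and \eqref{Eqn=Near} prove the theorem with $\gamma=\frac14(1-\frac\epsilon4)$.
\end{proof}

\subsection{The group $\SL(3,\RR)$}
Here we remove the exponential factor altogether. Let $G=\SL(3,\RR)$, so that $d=5$. Fix a radial $(H,\Lambda)$-atom $m$, where $H=(H_1,H_2,H_3)$ has sum zero and $R=H_1-H_3$.

It is convenient to compute with matrices of any positive determinant, with $\mu(g)\in\RR^3$ the logarithmic singular values. As an element of $G$, such a matrix stands for its positive multiple of determinant one. Likewise a vector of $\RR^3$ stands for its projection to $\fraka$. Put $\omega_1=(1,0,0)$ and $\omega_2=(1,1,0)$.

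We first treat kernels that record two intermediate points $u,v$ between $x$ and $y$, joined by a singular segment.

\begin{lemma}\label{Lem=Core}
Let $r_1,j,r_2\geq0$ with $r_1+j+r_2=R+O(1)$. Let $\chi$ be a bump at $j\omega_1$ or at $j\omega_2$. Let $n$ be either the constant $1$ or a $(V,1)$-atom with $\rho(V)=j+r_2+O(1)$. Then the invariant kernel on $\mathcal Z=G\times G$ given by
\[
A((x,u),(y,v))=a(x,y)\,m(x,y)\,n(u,y)\,\chi(u,v)\,1_{\ell(x,u)\leq r_1}1_{\ell(v,y)\leq r_2}
\]
satisfies $\Vert A\Vert_4\lessapprox\Lambda^{d/4}\Vert a\Vert_4$.
\end{lemma}
\begin{proof}
The automorphism $g\mapsto(g^{-1})^T$ exchanges the two cases, so let $\chi$ be a bump at $j\omega_1$.

We first find a centre for two rows $(x,u)$ and $(x',u')$. After a translation we may assume that $uK=K$ and $u'K=e^ZK$, where $Z=\mu(u^{-1}u')$. Let $w=e^{Z^+}$, where $Z^+$ is the coordinatewise positive part, and let $r=\log\det w$. The singular values of $u^{-1}w$ and of $u'^{-1}w$ are at least $1$ and have product $e^r$. So $\ell(u,w)\leq r$ and $\ell(u',w)\leq r$.

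Suppose that $\chi(u,v)\chi(u',v)\neq0$, and scale $v$ to have determinant $e^j$. Then $v^{-1}$ and $v^{-1}e^Z$ are bounded, and hence so is $v^{-1}w$. The singular values of $w^{-1}v$ are thus bounded below and have product $e^{j-r}$. So $r\leq j+O(1)$ and $\ell(w,v)\leq j-r+O(1)$.

Sort the pairs of rows by the integer part of $r$. By Lemma \ref{Lem=Centre} it suffices to bound $\Vert1_EA1_F\Vert_{S^4}$, where
\begin{align*}
E&=\{(x,u)\mid\ell(x,u)\leq r_1,\ \ell(u)\leq r+O(1)\},\\
F&=\{(y,v)\mid\ell(v,y)\leq r_2,\ \ell(v)\leq j-r+O(1)\}.
\end{align*}
On the support of $1_EA1_F$ we have $\ell(x)+\ell(y)\geq R-O(1)$. Without changing this kernel we may therefore add the condition $\ell(x)=r_1+r+O(1)$ to $E$, and the condition $\ell(y)=j-r+r_2+O(1)$ to $F$. By \eqref{Eqn=Vol} the fibres $\{u\mid(x,u)\in E\}$ and $\{v\mid(y,v)\in F\}$ then have measure $\lessapprox1$.

It follows that the kernel $a(x,y)$ on $E\times F$ has operator norm $\lessapprox\Vert a\Vert_\infty$. Lemma \ref{Lem=Block} with $z=e$ applies to $m(x,y)$, to $\chi(u,v)$, and to $n(u,y)$ if it is not constant. Hence
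\[
\Vert1_EA1_F\Vert\lessapprox\Lambda^{d/2}\Vert a\Vert_\infty.
\]
For $g$ in the support of $m$, the set of $x$ with $\ell(x)\leq r_1+r+O(1)$ and $\ell(xg)\leq j-r+r_2+O(1)$ has measure $\lessapprox1$, again by \eqref{Eqn=Vol}. Hence $\Vert1_EA1_F\Vert_{S^2}\lessapprox\Vert a\Vert_2$. Interpolating the linear map $a\mapsto1_EA1_F$ proves the lemma.
\end{proof}

Next we describe the triangles with two sides in the support of $m$. Fix $Z=(z_1,z_2,z_3)\in\overline{\fraka^+}$ with $z_2\leq0$. Put $j=-z_2$ and
\[
Y=\{y\in G\mid\mu(y)=H+O(1),\ \mu(e^{-Z}y)=H+O(1)\}.
\]
For $z_3\leq\beta\leq z_2+O(1)$ set
\[
u_\beta=e^{(0,\beta,z_3)},\qquad u'_\beta=e^{(j,\beta,z_3)},\qquad V_\beta=H-(0,\beta,z_3),\qquad W_\beta=V_\beta-j\omega_2.
\]
Since $e^{-Z}u'_\beta=e^{(z_3,\beta-z_2,0)}$, we have
\begin{equation}\label{Eqn=Legs}
\ell(e,u_\beta)=-z_3+O(1),\qquad\ell(e^Z,u'_\beta)=-z_3+O(1).
\end{equation}
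Let $y_i$ be the rows of $y$ and $y^i$ the columns of $y^{-1}$. In the next lemma, $u_\beta$, $u_\beta'$ and $v$ are the vertices of the equilateral triangle mentioned in the introduction.

\begin{lemma}\label{Lem=Triangle}
Let $y\in Y$.
\begin{enumerate}
\item The number $\beta(y)=\max(z_3,\log|y_2|-H_1)$ is at most $z_2+O(1)$. If $\beta=\beta(y)+O(1)$, then $\mu(u_\beta^{-1}y)=V_\beta+O(1)$.
\item Suppose that $\mu(u_\beta^{-1}y)=V_\beta+O(1)$. Then $W_\beta$ is at bounded distance from $\overline{\fraka^+}$. If moreover $\mu(u_\beta^{-1}v)=j\omega_2+O(1)$ and $\mu(v^{-1}y)=W_\beta+O(1)$, then $\mu(u_\beta'^{-1}v)=j\omega_1+O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the index $\beta$. Note that $\mu(g)$ is determined by $\Vert g\Vert$, $\Vert g^{-1}\Vert$ and $\det g$.

(1) As $y\in Y$,
\[
|y_i|\lesssim e^{H_1+\min(0,z_i)},\qquad|y^i|\lesssim e^{-H_3-\max(0,z_i)}.
\]
This gives $\beta(y)\leq z_2+O(1)$. We have $\sum_iy^iy_i=1$ and $|y^i||y_i|\geq1$. Since $-z_1\leq z_3$, it follows that
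\[
|y^2||y_2|\lesssim|y^1||y_1|+|y^3||y_3|\lesssim e^{R+z_3}.
\]
Hence $|y^2|\lesssim e^{-H_3+z_3-\beta(y)}$, whichever term attains the maximum in $\beta(y)$. We conclude that $\Vert u^{-1}y\Vert\lesssim e^{H_1}$ and $\Vert y^{-1}u\Vert\lesssim e^{-H_3+z_3}$. The reverse inequalities follow from $\Vert u\Vert\lesssim1$ and $\Vert u^{-1}\Vert\lesssim e^{-z_3}$.

(2) We have $u'=u\,{\rm diag}(e^j,1,1)$ and $e^j|y^1|\lesssim e^{-H_3+z_3}$. So $\Vert y^{-1}u'\Vert\approx\Vert y^{-1}u\Vert$. Since $e^{-Z}u'$ is bounded,
\[
e^{H_1}\approx\Vert e^{-Z}y\Vert\lesssim\Vert u'^{-1}y\Vert\leq\Vert u^{-1}y\Vert\approx e^{H_1}.
\]
Thus $\mu(u'^{-1}y)=V-(0,j,0)+O(1)$. Both $V$ and $V-(0,j,0)$ are decreasing up to $O(1)$, and therefore so is $W=V-(j,j,0)$.

Let $v$ be as in the statement, scaled so that $\det(u^{-1}v)=e^{2j}$. Write $u^{-1}y=ke^{\mu(u^{-1}y)}k'$. By Lemma \ref{Lem=Between}, $u^{-1}v=ke^{j\omega_2}c$ with $c$ in a compact subset of $G$. With $e_1,e_2,e_3$ the standard basis, this gives
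\[
|v^{-1}ue_1|\lesssim e^{-j}+|\langle e_1,ke_3\rangle|\lesssim e^{-j}+e^{H_3-z_3}|y^{-1}ue_1|\lesssim e^{-j},
\]
because $y^{-1}ue_1=y^1$. As $v^{-1}u$ is bounded, so is $v^{-1}u'$. On the other hand,
\[
\Vert u'^{-1}v\Vert\geq\Vert u'^{-1}y\Vert/\Vert v^{-1}y\Vert\gtrsim e^j.
\]
The singular values of $u'^{-1}v$ are thus bounded below, the largest is $\gtrsim e^j$, and their product is $e^j$. Hence $\mu(u'^{-1}v)=j\omega_1+O(1)$.
\end{proof}

\begin{theorem}\label{Thm=SL3}
On $\SL(3,\RR)$ every radial $(H,\Lambda)$-atom satisfies $\Vert m\Vert_{M_4}\lessapprox\Lambda^{d/4}$.
\end{theorem}
\begin{proof}
Let $\tilde a=T_ma$ and $P=\tilde a\tilde a^\ast$. We must show that $\Vert P\Vert_2^2\lessapprox\Lambda^d\Vert a\Vert_4^4$. Exchanging $x$ and $x'$ preserves $|P(x,x')|$ and changes the sign of the middle coordinate of $\mu(x^{-1}x')$. Moreover $P$ is supported where $\ell(x,x')\leq2R+O(1)$. So it suffices to fix $Z\in\overline{\fraka^+}$ with $z_2\leq0$, and to estimate the integral of $|P|^2$ over the pairs with $\Vert\mu(x^{-1}x')-Z\Vert\leq1$.

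Take such a pair and translate it so that $x\in K$ and $\ell(x',e^Z)=O(1)$. Then only $y\in Y$ contribute to
\[
P(x,x')=\int_G\tilde a(x,y)\tilde a(x',y)^\ast dy.
\]

\noindent{\it Step 1: a partition of unity.} Let $\eta:\RR^3\rightarrow[0,1]$ be smooth, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. For $\beta\in\{z_3,z_3+1,\ldots\}$ put $\eta_\beta=\eta$ if $\beta=z_3$, and $\eta_\beta(\xi)=\eta(\xi)-\eta(\exp(1)\xi)$ otherwise. Then
\[
\sum_\beta\eta_\beta(e^{-H_1-\beta}y_2)=1,
\]
and a term is non-zero only if $\beta=\beta(y)+O(1)$. We keep only those $\beta$ whose term does not vanish identically on $Y$. There are $\lessapprox1$ of them, and they do not depend on the pair $(x,x')$.

Let $\chi_0$ be a wide enough bump at $V_\beta$. Define $\psi_\beta$ on $G$ by
\[
\psi_\beta(u_\beta^{-1}y)=\eta_\beta(e^{-H_1-\beta}y_2)\,\chi_0(u_\beta^{-1}y).
\]
By Lemma \ref{Lem=Triangle}(1), $\sum_\beta\psi_\beta(u_\beta,y)=1$ for $y\in Y$. The vector $e^{-H_1-\beta}y_2$ is the second row of the matrix $e^{-H_1}u_\beta^{-1}y$, and this matrix is bounded where $\chi_0(u_\beta^{-1}y)\neq0$. So $\psi_\beta$ is a $(V_\beta,1)$-atom. For a function $\psi$ put
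\[
\Phi_\psi(u)=\int_G\tilde a(x,y)\,\psi(u,y)\,\tilde a(x',y)^\ast dy.
\]
Then $P(x,x')=\sum_\beta\Phi_{\psi_\beta}(u_\beta)$. The local Sobolev inequality on the $8$-dimensional group $G$ gives
\begin{equation}\label{Eqn=Sob}
|P(x,x')|^2\lessapprox\sum_\beta\sum_\psi\int_{B(u_\beta,1)}|\Phi_\psi(u)|^2du,
\end{equation}
where $\psi$ runs over the left derivatives of $\psi_\beta$ of order at most $5$.

\vspace{0.2cm}
\noindent{\it Step 2: inserting the third vertex.} Fix $\beta$ and $\psi$. By Lemma \ref{Lem=Triangle}(2), $W_\beta$ is at bounded distance from the chamber. Let $\chi_1$ and $\chi_2$ be wide enough bumps at $j\omega_2$ and $W_\beta$.

Let $g=ke^{\mu(g)}k'$ lie in the support of $\psi$. Then $\chi_1(v)\chi_2(v^{-1}g)=1$ for all $v\in B(ke^{j\omega_2},1)$. By Lemma \ref{Lem=Between} this product vanishes for $v$ outside a ball of bounded radius. So on the support of $\psi$ the function $\chi_1\ast\chi_2$ is bounded below and has bounded derivatives. Hence $n=\psi/(\chi_1\ast\chi_2)$ is a $(V_\beta,1)$-atom.

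Now let $\chi_3$ be a wide enough bump at $j\omega_1$. Put $r_1=-z_3+C$ and $r_2=R-z_1+C$, with $C$ a large constant. Define
\begin{align*}
A((x,u),(y,v))&=\tilde a(x,y)\,n(u,y)\,\chi_1(u,v)\,1_{\ell(x,u)\leq r_1}\,\chi_2(v,y),\\
A'((x',u'),(y,v))&=\tilde a(x',y)\,\chi_3(u',v)\,1_{\ell(x',u')\leq r_1}\,1_{\ell(v,y)\leq r_2}.
\end{align*}
We have $r_1+j+r_2=R+2C$, $\rho(V_\beta)=j+r_2-C$ and $\rho(W_\beta)=r_2-C$. The factor $\chi_2(v,y)$ is a contractive invariant function of the column, supported where $\ell(v,y)\leq r_2$. So Lemma \ref{Lem=Core} gives
\begin{equation}\label{Eqn=AA}
\Vert AA'^\ast\Vert_2\leq\Vert A\Vert_4\Vert A'\Vert_4\lessapprox\Lambda^{d/2}\Vert a\Vert_4^2.
\end{equation}

\noindent{\it Step 3: conclusion.} Return to our pair $(x,x')$, and let $u\in B(u_\beta,1)$ and $u'\in B(u'_\beta,1)$. By \eqref{Eqn=Legs} we have $\ell(x,u)\leq r_1$ and $\ell(x',u')\leq r_1$. If $y\in Y$ and $n(u,y)\chi_1(u,v)\chi_2(v,y)\neq0$, then $\chi_3(u',v)=1$ by Lemma \ref{Lem=Triangle}(2). Integrating first in $v$, we obtain
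\[
AA'^\ast((x,u),(x',u'))=\int_G\tilde a(x,y)\,n(u,y)\,(\chi_1\ast\chi_2)(u,y)\,\tilde a(x',y)^\ast dy=\Phi_\psi(u).
\]
Therefore \eqref{Eqn=Sob} implies
\[
|P(x,x')|^2\lessapprox\sum_{\beta,\psi}\int_G\int_G|AA'^\ast((x,u),(x',u'))|^2du\,du'.
\]
Both sides are invariant under $G$, so this inequality also holds for the untranslated pair. Integrate it over the pairs modulo $G$ and use \eqref{Eqn=AA}.
\end{proof}

\section{Interpolation and conclusion of the estimates}\label{Sect=Interpolation}

\begin{proof}[Proof of the positive statements in Theorems \ref{Thm=Main} and \ref{Thm=Groups}]
By duality let $p\geq2$. Put $\theta=\frac12-\frac1p$ and $\kappa=\frac1q$. By Lemma \ref{Lem=Admissible} we may assume that $\theta>0$, and it suffices to show that $(\theta,\kappa,\sigma)$ is admissible for every $\sigma>d\max(\theta,\kappa)$.

\vspace{0.2cm}
\noindent{\it Step 1: $\theta<2\kappa$.} If $\kappa\leq\theta$, then
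\[
(\theta,\kappa,d\theta)=2\theta\,\big(\tfrac12,\tfrac\kappa{2\theta},\tfrac d2\big)+(1-2\theta)(0,0,0).
\]
This triple is admissible by Theorem \ref{Thm=Infty}, since $\frac14<\frac\kappa{2\theta}\leq\frac12$. If $\kappa\geq\theta$, then $(\theta,\kappa,d\kappa)$ is a convex combination of a triple $(\frac12,\kappa_1,d\kappa_1)$ with $\frac12\leq\kappa_1\leq1$ and a triple $(0,\kappa_0,d\kappa_0)$ with $0\leq\kappa_0\leq1$. Both are admissible.

\vspace{0.2cm}
\noindent{\it Step 2: $\theta=2\kappa$.} By Theorem \ref{Thm=Saving} and Lemma \ref{Lem=Atoms} there is an admissible triple $Q_1=(\frac14,\kappa_1,\sigma_1)$ with $\kappa_1<\frac18$. Define $Q_0=(\theta_0,\kappa_0,\sigma_0)$ by
\[
(\theta,\kappa,\sigma)=(1-\delta)Q_0+\delta Q_1.
\]
For small $\delta>0$ we have $0<\theta_0<\frac12$, $\theta_0<2\kappa_0<2$ and $\sigma_0>d\max(\theta_0,\kappa_0)$. So $Q_0$ is admissible by Step 1, and hence so is $(\theta,\kappa,\sigma)$.

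\vspace{0.2cm}
\noindent{\it Step 3: rank one and $\SL(3,\RR)$.} By Step 1 we may assume that $\kappa<\theta$. The closure of the admissible set contains $(\theta',\kappa',d\theta')$ when $(\theta',\kappa')$ is one of the points
\[
(0,0),\qquad(\tfrac12,\tfrac12),\qquad(\tfrac12,\tfrac14).
\]
Apply Lemma \ref{Lem=Atoms} with $\gamma=0$ and let its parameter $\kappa$ tend to $0$. In rank one, Theorem \ref{Thm=RankOne} adds the point $(\frac12,0)$ to this list. For $\SL(3,\RR)$, Theorem \ref{Thm=SL3} adds the point $(\frac14,0)$.

In both cases the hypotheses put $(\theta,\kappa)$ in the interior of the convex hull of the list. So for $\sigma>d\theta$ the triple $(\theta,\kappa,\sigma)$ is interior to the closure of the admissible set. As this set is convex, the triple belongs to it.
\end{proof}

\section{Examples: sharpness and slow decay}\label{Sect=Examples}

The next two theorems contain all the negative statements of Theorems \ref{Thm=Main} and \ref{Thm=Groups}. The first is local and adapts standard Euclidean examples.

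\begin{theorem}
For every $G$, the estimate \eqref{Eqn=S} fails if \eqref{Eqn=Reg} is violated.
\end{theorem}
\begin{proof}
Suppose that $2s\leq d/q$. Let $\phi\in C_c^\infty(\RR)$ with $\phi(0)=1$, and put $\phi_i(g)=\phi(4^i\Vert\mu(g)\Vert^2)$. These functions tend to $0$ in $L^q$. By \eqref{Eqn=Moment} the sequence $\Omega^s\phi_i$ is bounded in $L^q$, so it tends to $0$ weakly. By Mazur's lemma there are convex combinations $m$ of the $\phi_i$ with $\Vert\Omega^sm\Vert_q$ arbitrarily small. But $\Vert T_m\Vert\geq\Vert m\Vert_\infty\geq1$.

It remains to treat $p<2$ and $d/q<2s\leq d(\frac1p-\frac12)$. In this case $q>2$. Assume \eqref{Eqn=S}. Fix a non-zero smooth radial $\chi$ supported near $K$. Apply $T_m$ to $\lambda(f)$, where $f\in C_c(G)\ast C_c(G)$ equals $1$ on the support of $\chi$. For smooth radial $m$ supported there, we get
\begin{equation}\label{Eqn=Local}
\Vert\lambda(m)\Vert_p\lesssim\Vert\Omega^sm\Vert_q.
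\end{equation}
Let $m_\Lambda=\Lambda^{-2s}\chi e^{i\Lambda\Vert\mu\Vert^2}$. By \eqref{Eqn=Moment}, $\Vert\Omega^sm_\Lambda\Vert_q\lesssim1$. The squared distance on $X$ has non-degenerate mixed Hessian near the diagonal. So H\"ormander's $L^2$-estimate for oscillatory integral operators \cite[Chapter IX, \S1.1]{Stein}, applied on a cover of $X$ by congruent balls with bounded overlap, gives $\Vert\lambda(m_\Lambda)\Vert_\infty\lesssim\Lambda^{-2s-d/2}$. From $\Vert\cdot\Vert_2^2\leq\Vert\cdot\Vert_p^p\Vert\cdot\Vert_\infty^{2-p}$ we deduce
\[
\Vert\lambda(m_\Lambda)\Vert_p\gtrsim\Lambda^{d(\frac1p-\frac12)-2s}\geq1.
\]
The elements $\lambda(m_\Lambda)$ lie in a commutative algebra. They tend to $0$ uniformly, and they are bounded in $L^p$ by \eqref{Eqn=Local}. By the Brezis--Lieb lemma we can choose $\Lambda_1<\Lambda_2<\ldots$ such that $\Vert\sum_{i\leq J}\pm\lambda(m_{\Lambda_i})\Vert_p\gtrsim J^{1/p}$ for all $J$ and all signs. As $L^q$ has type $2$, some choice of signs gives $\Vert\sum_{i\leq J}\pm\Omega^sm_{\Lambda_i}\Vert_q\lesssim J^{1/2}$. This contradicts \eqref{Eqn=Local}.
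\end{proof}

The second example lives at infinity. It is Herz's obstruction \cite{Herz54} for Bochner--Riesz multipliers, placed on an abelian subgroup. The rigidity theorems of \cite{LS}, \cite{PRS} use a related obstruction on compact subgroups. See \cite{Salle} for the analogy with the Bochner--Riesz problem, first noticed by Parcet.

\begin{theorem}\label{Thm=SLn}
Let $G=\SL(n,\RR)$ with $n\geq3$. Then \eqref{Eqn=S} fails for every $s$ if
\begin{equation}\label{Eqn=Nec}
(n-1)\Big|\frac1p-\frac12\Big|>\frac12+\frac{2(n-2)}q.
\end{equation}
\end{theorem}
\begin{proof}
Let $p<2$ and $\theta=\frac1p-\frac12$. We again identify matrices of positive determinant with their multiples in $G$. For large $L$ let $m$ be a wide enough bump at $H=(\log L,\log L,0,\ldots,0)$. As $e^{2\rho(H)}=L^{2(n-2)}$, we get from \eqref{Eqn=Shell} and \eqref{Eqn=Moment} that
\begin{equation}\label{Eqn=Upper}
\Vert\Omega^sm\Vert_q\lesssim L^{2(n-2)/q}.
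\end{equation}
The matrices
\[
\nu(\xi,\tau)=\begin{pmatrix}1&\xi^T&\tau+\frac12|\xi|^2\\0&1_{n-2}&\xi\\0&0&1\end{pmatrix},\qquad(\xi,\tau)\in\RR^{n-2}\times\RR,
\]
form a closed subgroup isomorphic to $\RR^{n-1}$. Let $D={\rm diag}(L^{1/2},1,\ldots,1,L^{1/2})$ and set
\[
g(\xi,\tau)=D\,\nu(L^{1/2}\xi,L\tau)\,D,\qquad\widetilde m(\xi,\tau)=m(g(\xi,\tau)).
\]
Translating a symbol does not change its multiplier norm. By the restriction theorem \cite[Theorem A]{CPPR}, restricting a continuous symbol on a unimodular group to a closed subgroup isomorphic to $\RR^{n-1}$ does not increase this norm. So the norm of $\widetilde m$ as a multiplier on $L^p(\RR^{n-1})$ is at most $\Vert T_m\Vert$.

Put $w=L(\tau+\frac12|\xi|^2)$. The matrix $g=g(\xi,\tau)$ is triangular with diagonal $(L,1,\ldots,1,L)$, and its other non-zero entries are those of $L\xi$ and $Lw$. On the support of $\widetilde m$ we have $\Vert g\Vert\lesssim L$, so $|\xi|,|w|\leq C$.

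Conversely, let $|\xi|,|w|\leq1$. Then $\Vert g\Vert\lesssim L$ and $\Vert g^{-1}\Vert\lesssim1$. By Weyl's inequality the product of the two largest singular values is at least $L^2=\det g$. Hence $\mu(g)=H+O(1)$ and $\widetilde m(\xi,\tau)=1$.

Since $\widetilde m$ is supported in a fixed compact set, its Euclidean Fourier transform satisfies $\Vert\mathcal F\widetilde m\Vert_p\lesssim\Vert T_m\Vert$. Choose a real Schwartz function $\eta$ with $\eta\geq1$ on $[-C,C]$ and with $\mathcal F\eta$ compactly supported away from $0$. Let $\Phi(\xi,\tau)=e^{-|\xi|^2}\eta(w)$. Then
\[
\int\widetilde m\,\Phi\gtrsim L^{-1},\qquad\Vert\Phi\Vert_2^2\approx L^{-1},\qquad\Vert\mathcal F\Phi\Vert_\infty\lesssim L^{-n/2}.
\]
For the last bound, the integral in $\tau$ gives a factor $L^{-1}$ and forces the variable dual to $\tau$ to have size $\approx L$. The remaining Gaussian integral in $\xi$ is then $O(L^{-(n-2)/2})$. It follows that $\Vert\mathcal F\Phi\Vert_{p'}\lesssim L^{-1/2-(n-1)\theta}$. By Parseval's identity and H\"older's inequality,
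\[
\Vert T_m\Vert\gtrsim\Vert\mathcal F\widetilde m\Vert_p\gtrsim L^{(n-1)\theta-1/2}.
\]
Compare this with \eqref{Eqn=Upper} and let $L\rightarrow\infty$.
\end{proof}

For $n=3$, condition \eqref{Eqn=Nec} reads $|\frac1p-\frac12|>\frac14+\frac1q$. If $|\frac1p-\frac12|>\frac2q$, then \eqref{Eqn=Nec} holds for all large $n$. This completes the proofs of Theorems \ref{Thm=Main} and \ref{Thm=Groups}.

\begin{remark}\label{Rmk=BR}
Let $G=\SL(n,\RR)$ with $n\geq3$, and let $2s\geq d$. By Theorems \ref{Thm=Main} and \ref{Thm=SLn}, the estimate \eqref{Eqn=S} holds for all $p\in(1,\infty)$ if and only if $q\leq4$. For fixed $p$ and $n\geq4$ we do not know whether it holds whenever the inequality in \eqref{Eqn=Nec} is strictly reversed. The symbols $\widetilde m$ above are bumps on the $L^{-1}$-neighbourhood of a piece of paraboloid in $\RR^{n-1}$. A positive answer would give for them the bounds predicted by the Bochner--Riesz conjecture.
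\end{remark}

We end with a question from the introduction of \cite{Caspers}: for which $A>0$ and which $p$ is $e^{-A\Vert\mu(g)\Vert}$, smoothed near $K$, the symbol of an $L^p$-multiplier?

\begin{corollary}
Let $m$ be smooth and radial, with $m(g)=e^{-A\Vert\mu(g)\Vert}$ for $\Vert\mu(g)\Vert\geq1$. Let $1<p<\infty$. Then $T_m$ is completely bounded on $L^p(\widehat G)$ in each of the following cases.
\begin{enumerate}
\item $A>\Vert\rho\Vert\,|\frac1p-\frac12|$.
\item $G$ has real rank one and $A>0$.
\item $G=\SL(3,\RR)$ and $A>2\Vert\rho\Vert\max(0,|\frac1p-\frac12|-\frac14)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The radial part of $-\Omega$ is the Laplacian of $\fraka$ plus a linear combination of the operators $\coth(\alpha)\partial_\alpha$. If $F$ is Weyl group invariant, then $\partial_\alpha F$ vanishes on the wall $\alpha=0$. So $\Omega$ preserves the class of smooth invariant functions on $\fraka$ all of whose derivatives are $O(e^{-A\Vert H\Vert})$. By \eqref{Eqn=Shell}, $\Omega^km\in L^q(G)$ for all integers $k\geq0$ as soon as $Aq>2\Vert\rho\Vert$. In each case such a $q$ can be chosen in the range of Theorem \ref{Thm=Main} or Theorem \ref{Thm=Groups}.
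\end{proof}

\begin{remark}
The corresponding result \cite[Theorem 6.1]{Caspers} requires at least $A>2\Vert\rho\Vert\max(|\frac1p-\frac12|,\frac1d)$. The threshold in (1) is at most half of this, and it tends to $0$ as $p\rightarrow2$. Cases (2) and (3) answer the question completely in rank one, and for $\SL(3,\RR)$ when $\frac43\leq p\leq4$: every $A>0$ is allowed.
\end{remark}

\end{document}
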